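# Energetic solutions for dislocation-free finite crystal plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kružík, Melching and Stefanelli constructed quasistatic evolutions for finite plasticity with compatible plastic strain, polyconvex dissipation and no gradient regularization. Their evolutions satisfy only elastic semistability and an energy inequality. We determine all families of slip systems whose dissipation is polyconvex. For each of them, in dimensions two and three, we prove that the incremental scheme converges, along a subsequence, to an energetic solution: global stability and the energy balance both hold. No regularity constraint is placed on the intermediate configuration, and orientation preservation, non-interpenetration and exact Dirichlet conditions are allowed. For more than one slip system we assume smooth hardening with power growth.

## 1. Introduction

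In dislocation-free finite plasticity the plastic strain is a gradient: $\nabla y=F_e\nabla y_p$ with $\det\nabla y_p=1$. The stored energy is $\int_\Omega W_e(F_e)+W_p(\nabla y_p)$. Changing $y_p$ to $\hat y_p$ dissipates $\int_\Omega D(\nabla\hat y_p(\nabla y_p)^{-1})$.

**Known results.** Stefanelli [17] solved the incremental problem. To my knowledge, the best time-continuous result is still that of Kružík, Melching and Stefanelli [10, Theorem 2.4]. They assume that $W_e$, $W_p$ and $D$ are polyconvex and that $W_e$ has two-sided polynomial growth. They impose the boundary condition by a penalty, and they constrain $y_p(\Omega)$ to be a Jones domain with fixed constants.

They obtain an evolution that is stable under *elastic* variations and satisfies an energy *inequality*. As they point out, this is considerably weaker than being an energetic solution [13]. A purely elastic evolution has both properties, however large the load.

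Multidimensional energetic solutions are known when the energy contains $\nabla F_p$ (Mainik and Mielke [11]), and in a model of discrete dislocation flow (Rindler [16]). The recent existence results [18, 9] also use gradient terms.

**New results.** Theorem 1 identifies the slip systems for which $D$ is polyconvex. For these, Theorem 2 improves [10] as follows.

1. Stability holds against all elastic **and plastic** competitors.
2. The energy inequality becomes an **equality**.
3. The Jones constraint is removed.
4. $W_e$ may be infinite for $\det F_e\le0$. Non-interpenetration and an exact Dirichlet condition may be imposed on $y$. The extension method of [10] does not preserve orientation, as the last remark there explains.
5. The discrete energies and dissipations converge. For strictly convex hardening, the plastic strains converge strongly at every time.

**Scope.** Theorem 2 does not contain every formal case of [10].

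- We treat slip that can occur in both directions at positive cost, starting from a plastic strain at finite dissipation distance from $I$.
- For single slip we need no assumption on $W_p$ beyond those of [10]. For several slip systems we need the additional assumption in (H2), which $W_p(F)=|F|^p$ satisfies.
- We do not impose global injectivity on $y_p$. It is automatic if, for example, $\Omega$ is convex.

Von Mises dissipation is not covered here. By Theorem 1(i), it is not covered by [10] either.

**Method.** We replace Sobolev extension by an inner change of variables, a device used for determinant constraints by Conti and Dolzmann [3]. For single slip we construct a mutual recovery sequence in the sense of [14]. For several slip systems we show that the scheme creates no oscillations, by a Gronwall argument at each material point. This adapts the relative-energy method for measure-valued solutions (see [2]). Young measures are also used as an intermediate step in cohesive fracture [4]. The selection of the limit and the Riemann-sum argument follow [5, 7].

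## 2. Which dissipations are polyconvex?

Let $R:\mathbb R^{d\times d}\to[0,\infty]$ be convex and positively 1-homogeneous, with $R(0)=0$ and $R=\infty$ off the trace-free matrices. As in [10], set
$$D(F)=\inf\Big\{\int_0^1R(\dot PP^{-1})\,dt:\ P\in C^1([0,1];\mathrm{SL}(d)),\ P(0)=I,\ P(1)=F\Big\}.$$
Then $D(I)=0$, $D(FG)\le D(F)+D(G)$ and $D(e^X)\le R(X)$.

Call $R$ *regular* if $V=\{R<\infty\}$ is a linear space and $R>0$ on $V\setminus\{0\}$. In that case $c|X|\le R(X)\le C|X|$ on $V$, and Gronwall's inequality gives $D(F)>0$ for $F\ne I$. A *slip system* is a matrix $a\otimes m\neq0$ with $a\cdot m=0$.

The next result exploits the logarithmic growth of dissipation distances, which is known from Mielke's work [12].

**Theorem 1.**

(i) *If $D$ is finite on $\mathrm{SL}(d)$ and polyconvex, then $D\equiv0$. Finiteness holds whenever $R$ is finite on trace-free matrices.*

(ii) *Let $R$ be regular, with $V$ spanned by slip systems $a_i\otimes m_i$. Then $D$ is polyconvex if and only if $a_i\cdot m_j=0$ for all $i,j$. In that case $D(F)=R(F-I)$. If moreover $d\le3$, then $V=S\otimes M$, where $S=\operatorname{span}\{a_i\}$ is orthogonal to $M=\operatorname{span}\{m_i\}$.*

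(iii) *Let $d=2$, $R$ be regular and $D$ be polyconvex. Then either $V$ is spanned by one slip system, or every Sobolev map $y_p$ on a domain with $D(\nabla y_p)<\infty$ a.e. is affine.*

*Proof.* Let $D$ be polyconvex and $X$ a slip system. The function $t\mapsto D(I+tX)$ is convex and vanishes at $0$, so
$$tD(I+X)\le D(I+tX)\qquad(t\ge1).\tag{1}$$
Suppose that
$$GXG^{-1}=4X\quad\text{and}\quad D(I+X),\,D(G),\,D(G^{-1})<\infty.\tag{2}$$
Then
$$4^nD(I+X)\le D(G^n(I+X)G^{-n})\le D(I+X)+n\big(D(G)+D(G^{-1})\big).$$
Hence (2) forces $D(I+X)=0$.

(i) For $X=a\otimes m$, let $Ga=2a$, $Gm=m/2$ and $G=I$ on $\{a,m\}^\perp$. Then (2) holds. The shears $I+X=e^X$ generate $\mathrm{SL}(d)$, which gives both assertions.

(ii) Let $D$ be polyconvex, $X=a_i\otimes m_i$ and $Y=a_j\otimes m_j$. Suppose that $m_i\cdot a_j\ne0$.

If $m_j\cdot a_i=0$, then $YX=0$, the matrix $XY$ is a slip system, and
$$(I+tX)(I+tY)(I-tX)(I-tY)=I+t^2XY.$$
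By (1), $t^2D(I+XY)\le Ct$ for $t\geq 1$. So $D(I+XY)=0$, a contradiction.

If $m_j\cdot a_i\ne0$, then after rescaling $Y$ and changing basis we have $X=e_1\otimes e_2$ and $Y=e_2\otimes e_1$. The corresponding shears generate a copy of $\mathrm{SL}(2)$, on which $D$ is therefore finite. So (2) holds, again a contradiction.

Conversely, let all $a_i\cdot m_j$ vanish, so that $AB=0$ for $A,B\in V$. A path of finite cost has $L=\dot PP^{-1}\in V$, and therefore $P(t)=I+\int_0^tL$. Jensen's inequality and the straight path give $D(F)=R(F-I)$, which is convex. If $d\le3$, one of $S$, $M$ is a line, so $V=S\otimes M$.

(iii) Suppose $\dim V\ge2$. The Lie algebra generated by $V$ is $\mathfrak{sl}(2)$ or is conjugate to its upper triangular subalgebra. By Chow's theorem, $\exp V$ generates the corresponding connected group, so $D$ is finite on that group. Up to conjugation, (2) then holds with $X=e_1\otimes e_2$ and $G=\operatorname{diag}(2,\frac12)$. This is impossible, so $V=\mathbb RX$.

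If $\det X=0$, then $X$ is zero or a slip system. Otherwise, after a linear change of variables, $\nabla y_p$ lies in $\mathrm{SO}(2)$ or in $\{\operatorname{diag}(\lambda,1/\lambda)\}$. In the first case $y_p$ is holomorphic with $|y_p'|=1$. In the second, locally $y_p=(f(x_1),g(x_2))$ with $f'g'=1$. In both cases $y_p$ is affine. ∎

## 3. The main theorem

As in [10], $\Omega\subset\mathbb R^d$ is a bounded, simply connected Lipschitz domain, and $\Gamma_D\subset\partial\Omega$ is nonempty and relatively open. From now on $R$ is regular and
$$V=S\otimes M,\qquad \{0\}\ne S\subset N:=M^\perp,\qquad k:=\dim M\in\{1,d-1\}.$$
For $d\le3$ this covers all the polyconvex cases of Theorem 1(ii): single slip, slip in one plane, and slip in one direction.

Fix exponents
$$r>d,\qquad p>k,\qquad \frac1q:=\frac1p+\frac1r<1.$$
These include the range $r=q_{\rm e}>d$, $p=q_{\rm p}\ge d(d-1)$ of [10].

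A plastic deformation in $W^{1,p}$ has finite dissipation distance from the identity exactly when, up to a constant, $y_p=\mathrm{id}+u$ with
$$u\in\mathcal U:=\Big\{u\in W^{1,p}(\Omega;S):\ \nabla u\in V\text{ a.e.},\ \int_\Omega u=0\Big\}.$$
Leaving this class costs infinite dissipation, so no competitor is lost by restricting to it. Since $AB=0$ on $V$, we have $(I+\nabla u)^{-1}=I-\nabla u$, and the dissipation distance is
$$\mathcal D(u,\hat u)=\int_\Omega R(\nabla\hat u-\nabla u).$$
We write $\operatorname{Diss}(u;s,t)$ for the $\mathcal D$-variation of a curve $u$ on $[s,t]$.

A *state* is a pair $(y,u)\in W^{1,q}(\Omega;\mathbb R^d)\times\mathcal U$ with $F_e:=\nabla y(I-\nabla u)\in L^r$. Its energy is $\mathcal E(t,y,u)=\mathcal I(t,y,u)+\mathcal W(u)$, where
$$\mathcal I(t,y,u)=\int_\Omega W_e(F_e)+\mathcal B(y)-\langle\ell(t),y\rangle,\qquad \mathcal W(u)=\int_\Omega w(\nabla u),$$
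and $w(A)=W_p(I+A)$. We make three assumptions.

**(H1)** $W_e:\mathbb R^{d\times d}\to[0,\infty]$ is continuous and is a convex lower semicontinuous function of the minors. It satisfies $W_e(F)\ge c|F|^r-C$. For each compact $K\subset\mathrm{GL}^+(d)$,
$$W_e(FG)\le C_K(1+W_e(F))\qquad\text{for all }F\text{ and all }G\in K.$$

**(H2)** $w:V\to[0,\infty)$ is convex and $w(A)\ge c|A|^p-C$. If $\dim V\ge2$, then also $w\in C^3$, $w''$ is positive definite everywhere, and $w(A)\le C(1+|A|^p)$.

**(H3)** $\ell\in W^{1,1}(0,T;W^{1,q}(\Omega;\mathbb R^d)^*)$, and one of the following holds.

- $\mathcal B(y)=0$ if $y=\mathrm{id}$ on $\Gamma_D$, and $\mathcal B(y)=\infty$ otherwise.
- $\mathcal B(y)=\int_{\Gamma_D}|y-x|\,d\mathcal H^{d-1}$, and $|\langle\ell(t),e\rangle|<\mathcal H^{d-1}(\Gamma_D)$ for all $t$ and all constant unit vectors $e$.

Up to an additive constant, (H1) holds for the densities of [10]. It also holds for $|F|^r+1/\det F$, extended by $\infty$ to $\det F\le0$. Polyconvexity of $W_p$ makes $w$ convex, because the nonzero elements of $V$ have rank one.

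The bound on the resultant force in (H3) is not stated in [10], but some such bound is needed there too. If the resultant exceeds $\mathcal H^{d-1}(\Gamma_D)$, translations drive the energy to $-\infty$.

If $W_e=\infty$ on $\{\det\le0\}$, one may add to the definition of a state the condition
$$\int_\Omega\psi(y)\det F_e\,dx\le\int_{\mathbb R^d}\psi\qquad\text{for all }0\le\psi\in C_c(\mathbb R^d).\tag{CN}$$
By the area formula, this is the Ciarlet–Nečas condition that $y$ is injective almost everywhere. Everything below holds with or without (CN).

Given a partition $0=t_0<\dots<t_m=T$ and a state $(y_0,u_0)$, choose successively
$$(y_i,u_i)\in\operatorname{argmin}\big\{\mathcal E(t_i,y,u)+\mathcal D(u_{i-1},u)\big\}.$$
The right-continuous piecewise constant interpolant is an *incremental solution*.

**Theorem 2.** *Assume (H1)–(H3). Let $(y_0,u_0)$ have finite energy and satisfy (S) below at $t=0$. Then incremental solutions exist for every partition.*

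*Let $(y^n,u^n)$ be any incremental solutions whose time steps tend to zero. There are a subsequence and a curve of states $(y(t),u(t))$, starting at $(y_0,u_0)$, with $\langle\dot\ell,y\rangle\in L^1(0,T)$, such that the following hold for every $t\in[0,T]$.*

*Global stability: for all states $(\hat y,\hat u)$,*
$$\mathcal E(t,y(t),u(t))\le\mathcal E(t,\hat y,\hat u)+\mathcal D(u(t),\hat u).\tag{S}$$

*Energy balance:*
$$\mathcal E(t,y(t),u(t))+\operatorname{Diss}(u;0,t)=\mathcal E(0,y_0,u_0)-\int_0^t\langle\dot\ell(\tau),y(\tau)\rangle\,d\tau.\tag{E}$$

*Convergence: $u^n(t)\rightharpoonup u(t)$ in $W^{1,p}$, and $y(t)$ is a weak cluster point of $y^n(t)$ in $W^{1,q}$. Moreover,*
$$\mathcal E(t,y^n(t),u^n(t))\to\mathcal E(t,y(t),u(t)),\qquad\operatorname{Diss}(u^n;0,t)\to\operatorname{Diss}(u;0,t).$$
*If $w$ is strictly convex, then $u^n(t)\to u(t)$ strongly in $W^{1,p}$.*

## 4. Kinematics and compactness

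Write $x=(x',x'')\in M\times N$. A *box* is a product of balls $Q=B'\times B''\Subset\Omega$. A measurable function is *invariant* if on each box it agrees a.e. with a function of $x'$. A set is invariant if its indicator is. Invariance is preserved by pointwise Borel operations and by weak limits.

Every $u\in\mathcal U$ is invariant, and so is $\nabla u$. If $k=1$, every invariant $V$-valued $L^p$ field is curl-free. Since $\Omega$ is simply connected and Lipschitz,
$$k=1\quad\Longrightarrow\quad\{\nabla u:u\in\mathcal U\}=\{Z\in L^p(\Omega;V):Z\text{ invariant}\}.\tag{3}$$

On a box, $u=\tilde u(x')$ with $\tilde u\in W^{1,p}(B')\subset C(\overline{B'})$, because $p>k$. Thus $Y(x)=x+\tilde u(x')$ is a measure-preserving homeomorphism of $B'\times N$, with inverse $x-\tilde u(x')$.

Let $f\in W^{1,1}_{\rm loc}$ have derivatives along $N$ in $L^r_{\rm loc}$. Then $f\circ Y^{\pm1}\in W^{1,1}_{\rm loc}$ and
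$$\nabla(f\circ Y^{\pm1})=(\nabla f\circ Y^{\pm1})(I\pm\nabla u).\tag{4}$$
This follows by mollifying $f$, since only the derivatives along $N$ multiply $\nabla u$ and $1/r+1/p<1$.

For a state, $\nabla y$ and $F_e$ agree on $N$. So (4) gives, on each box $Q$,
$$y=y_e\circ Y,\qquad y_e\in W^{1,r}_{\rm loc}(Y(Q)),\qquad\nabla y_e\circ Y=F_e.\tag{5}$$
If the sections $\Omega\cap(x+N)$ are connected, then $y_p$ is globally injective and (5) is the decomposition used in [10].

**Lemma 3.** *Uniformly in $t$,*
$$\mathcal E(t,y,u)\ge c\big(\|F_e\|_r^r+\|u\|_{W^{1,p}}^p+\|y\|_{W^{1,q}}\big)-C.\tag{6}$$
*If $\mathcal E(t,y_n,u_n)$ is bounded and $(y_n,u_n)\rightharpoonup(y,u)$ in $W^{1,q}\times W^{1,p}$, then $(y,u)$ is a state and $\mathcal I(t,y,u)\le\liminf\mathcal I(t,y_n,u_n)$.*

*Proof.* Young's inequality gives $\|\nabla y\|_q^q\le C(1+\|F_e\|_r^r+\|\nabla u\|_p^p)$. Let $\bar y$ be the mean of $y$ on $\Gamma_D$. Then $\|y-\bar y\|_{W^{1,q}}\le C\|\nabla y\|_q$, and (H3) gives $\mathcal B(y)-\langle\ell(t),\bar y\rangle\ge c|\bar y|-C$. Since $q>1$, (6) follows.

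For the second assertion, fix a box $Q$ and a ball $O\Subset Y(Q)$. By compact embedding, $Y_n^{\pm1}\to Y^{\pm1}$ uniformly. Hence $O\subset Y_n(Q)$ for large $n$, and $v_n=y_n\circ Y_n^{-1}$ is bounded in $W^{1,r}(O)$. For $\psi\in C_c(O)$,
$$\int v_n\psi=\int_Qy_n\,\psi(Y_n)\to\int_Qy\,\psi(Y).$$
So $v_n\rightharpoonup v=y\circ Y^{-1}$ in $W^{1,r}(O)$, and $\nabla v\circ Y=F_e$ by (4).

Every minor $\mathsf m$ is weakly continuous on $W^{1,r}$ for $r>d$ [1]. Thus
$$\int_Q\mathsf m(F_e^n)\psi(Y_n)=\int\mathsf m(\nabla v_n)\psi\to\int\mathsf m(\nabla v)\psi=\int_Q\mathsf m(F_e)\psi(Y).$$
The functions $\mathsf m(F_e^n)$ are bounded in $L^{r/d}(\Omega)$, and $\psi(Y_n)\to\psi(Y)$ uniformly. The sets $Y^{-1}(O)$ cover $\Omega$, so $\mathsf m(F_e^n)\rightharpoonup\mathsf m(F_e)$ in $L^{r/d}(\Omega)$. In particular $F_e\in L^r$.

Polyconvexity gives lower semicontinuity of the elastic term. The term $\mathcal B$ is convex and lower semicontinuous, and the load term is weakly continuous. Finally, (CN) passes to the limit because $\psi(y_n)\to\psi(y)$ boundedly and in measure. ∎

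## 5. Recovery of the elastic energy

Call a sequence $z_n\in\mathcal U$ *tame* if $z_n\rightharpoonup0$ and $\sup_n\|\nabla z_n\|_\infty<\infty$. A tame sequence tends to zero uniformly. The following lemma replaces the Jones extension.

**Lemma 4.** *Let $(y,u)$ be a state of finite energy and let $z_n$ be tame. For large $n$ there are states $(y_n,u+z_n)$ such that $y_n=y$ near $\partial\Omega$, $y_n\rightharpoonup y$ in $W^{1,q}$, and*
$$\mathcal I(t,y_n,u+z_n)\to\mathcal I(t,y,u)\qquad\text{for all }t.$$

*Proof.* **Cut-offs.** Given a compact $K\subset\Omega$, there is $\eta\in C_c(\Omega;[0,1])$, equal to $1$ on $K$, which locally has the form $\beta\circ Y$ with $\beta$ smooth. To construct it, take finitely many boxes $Q_i$ and functions $\beta_i\in C_c^\infty(Y(Q_i);[0,1])$. Let $\eta^i=\beta_i\circ Y$ on $Q_i$ and $\eta^i=0$ elsewhere. Choose these so that the sets $\{\eta^i=1\}$ cover $K$, and put $\eta=1-\prod_i(1-\eta^i)$.

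The field $g$ given locally by $\nabla\beta\circ Y$ is bounded. By running slowly through an exhaustion of $\Omega$, we obtain pairs $(\eta_n,g_n)$ such that $\eta_n=1$ on any given compact set for large $n$, and
$$\|g_n\|_\infty\|z_n\|_\infty\to0,\qquad\|z_n\|_\infty<\operatorname{dist}(\operatorname{supp}\eta_n,\partial\Omega).$$

**Change of variables.** Put $\Theta_n=\mathrm{id}+\eta_nz_n$, extended by the identity outside $\Omega$. The functions $u$ and $z_n$ are locally constant on each section $\Omega\cap(x+N)$. So on each plane $x+N$ the map $\eta_nz_n$ is smooth, with Lipschitz constant at most $\|g_n\|_\infty\|z_n\|_\infty$.

For large $n$, therefore, $\Theta_n$ is a diffeomorphism of each such plane and a bijection of $\Omega$. Its Jacobian on the planes is $j_n=1+g_n\cdot z_n$, which tends to $1$ uniformly. By Fubini's theorem,
$$\int_\Omega(f\circ\Theta_n)\,j_n=\int_\Omega f.\tag{7}$$
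Since $\Theta_n\to\mathrm{id}$ uniformly, (7) and the density of $C_c(\Omega)$ give $f\circ\Theta_n\to f$ in $L^a$ for every $f\in L^a(\Omega)$, $1\le a<\infty$.

**The new elastic strain.** Set $y_n=y\circ\Theta_n$. The segment from $x$ to $\Theta_n(x)$ lies in $\Omega\cap(x+N)$, so $u\circ\Theta_n=u$. Hence, locally,
$$Y\circ\Theta_n=\Phi_n\circ Y,\qquad\Phi_n(\xi)=\xi+\beta_n(\xi)\tilde z_n(\xi'),$$
where $\eta_n=\beta_n\circ Y$ and $z_n=\tilde z_n(x')$. The map $\Phi_n$ is locally bi-Lipschitz: it is Lipschitz, it preserves $\xi'$, and in $\xi''$ it is a small Lipschitz perturbation of the identity.

Thus locally $y_n=(y_e\circ\Phi_n)\circ Y$, and (4) gives
$$\nabla y_n=(F_e\circ\Theta_n)(I+\eta_n\nabla z_n+z_n\otimes g_n)(I+\nabla u).$$
This is bounded in $L^q$, so $y_n\rightharpoonup y$. The elastic strain of $(y_n,u+z_n)$ is $F_e^n=(F_e\circ\Theta_n)G_n$, where
$$G_n=(I+\eta_n\nabla z_n+z_n\otimes g_n)(I-\nabla z_n)=I-(1-\eta_n)\nabla z_n+o(1)\quad\text{in }L^\infty.$$
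We have $\det G_n=j_n$, so (7) shows that (CN) is preserved.

The matrices $G_n$ stay in a compact subset of $\mathrm{GL}^+(d)$ and tend to $I$ a.e. Hence $F_e^n\to F_e$ in measure, and by (H1),
$$W_e(F_e^n)\le C\big(1+W_e(F_e)\circ\Theta_n\big).$$
The right side converges in $L^1$. Vitali's theorem gives $\int W_e(F_e^n)\to\int W_e(F_e)$. Finally, $\mathcal B(y_n)=\mathcal B(y)$ and the load term converges. ∎

## 6. The limit of the incremental scheme

The functionals $\mathcal W$ and $\mathcal D$ are weakly lower semicontinuous. So incremental solutions exist by Lemma 3.

Write $\mathcal E^n(t)$ and $\mathcal I^n(t)$ for the values of $\mathcal E$ and $\mathcal I$ at $(t,y^n(t),u^n(t))$. Fix an everywhere defined representative of $\dot\ell$, and put $P^n(t)=-\langle\dot\ell(t),y^n(t)\rangle$.

Comparing each minimizer with its predecessor gives, for all $s\le t$,
$$\mathcal E^n(t)+\operatorname{Diss}(u^n;s,t)\le\mathcal E^n(s)+\int_s^tP^n.\tag{8}$$
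By (6) and Gronwall's inequality, the energies, the dissipations and the norms in (6) are bounded uniformly in $n$ and $t$.

By the triangle inequality, (S) holds for $(y^n,u^n)$ at the nodes of the partition. Since $\ell$ is uniformly continuous, there are $\varepsilon_n\to0$ such that for all $s$ and all states $(\hat y,\hat u)$,
$$\mathcal E^n(s)\le\mathcal E(s,\hat y,\hat u)+\mathcal D(u^n(s),\hat u)+\varepsilon_n\big(1+\|\hat y\|_{W^{1,q}}\big).\tag{9}$$

The curves $u^n$ are uniformly bounded in $W^{1,p}$ and have uniformly bounded variation in $W^{1,1}$. Helly's selection principle [13] gives a subsequence, fixed from now on, such that for every $t$,
$$u^n(t)\rightharpoonup u(t),\qquad\operatorname{Diss}(u;0,t)\le\liminf\operatorname{Diss}(u^n;0,t).$$

Let $P(t)=\limsup P^n(t)$. Since $|P^n|\le C\|\dot\ell\|$, we have $P\in L^1$ and $\limsup\int_s^tP^n\le\int_s^tP$. For each $t$, choose a weak cluster point $y(t)$ of $y^n(t)$ with
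$$P(t)=-\langle\dot\ell(t),y(t)\rangle.$$
Write $\mathcal E(t)$ and $\mathcal I(t)$ for the values at $(t,y(t),u(t))$. Let $J(t)$ be the infimum of $\mathcal I(t,\hat y,u(t))$ over states $(\hat y,u(t))$. Lemma 3 gives
$$J(t)\le\liminf\mathcal I^n(t),\qquad J(t)\le\mathcal I(t)\le\limsup\mathcal I^n(t).\tag{10}$$

Define
$$\rho(s,t;\hat y)=\int_s^t\big(P(\tau)+\langle\dot\ell(\tau),\hat y\rangle\big)\,d\tau.$$
For a partition $0=s_0<\dots<s_l=t$, put $\rho_i=\rho(s_{i-1},s_i;y(s_i))$. By the choice of $y(s_i)$,
$$|\rho_i|\le\int_{s_{i-1}}^{s_i}|P(\tau)-P(s_i)|+C\|\dot\ell(\tau)-\dot\ell(s_i)\|\,d\tau.$$
For any Bochner integrable $f$ there are partitions that make $\sum_i\int_{s_{i-1}}^{s_i}\|f(\tau)-f(s_i)\|\,d\tau$ arbitrarily small [5, Lemma 4.12]. Applied to $f=(P,\dot\ell)$, this yields
$$\inf_{\text{partitions of }[0,t]}\ \sum_i|\rho_i|=0.\tag{11}$$

Sections 7 and 8 prove (S). Section 9 deduces the rest of Theorem 2.

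## 7. Stability for single slip

Let $\dim V=1$, so that $k=1$, and identify $V$ with $\mathbb R$.

**Lemma 5.** *Let $u_n\rightharpoonup u$ in $\mathcal U$ with $\mathcal W(u_n)$ bounded. Let $\mathcal W(\hat u)<\infty$ and $\varepsilon>0$. Along a subsequence there is a tame $z_n$ with*
$$\limsup\big(\mathcal W(\hat u+z_n)-\mathcal W(u_n)+\mathcal D(u_n,\hat u+z_n)\big)\le\mathcal W(\hat u)-\mathcal W(u)+\mathcal D(u,\hat u)+\varepsilon.$$

*Proof.* Let $\gamma_n,\gamma,\hat\gamma$ be the gradients of $u_n,u,\hat u$. All functions constructed below are invariant.

**Step 1: an unbounded recovery sequence.** Put
$$\mu_n=\min(\gamma_n,\hat\gamma)\ \text{ on }\{\hat\gamma\ge\gamma\},\qquad\mu_n=\max(\gamma_n,\hat\gamma)\ \text{ on }\{\hat\gamma<\gamma\}.$$
Along a subsequence, $\mu_n\rightharpoonup\mu$ in $L^p$, and $\gamma$ lies between $\mu$ and $\hat\gamma$. So $\gamma=\lambda\mu+(1-\lambda)\hat\gamma$ with $\lambda(x)\in[0,1]$, where we take $\lambda=0$ if $\mu=\hat\gamma$. Define
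$$\hat\gamma_n=\gamma_n+\lambda(\hat\gamma-\mu_n).$$
Then $\hat\gamma_n\rightharpoonup\hat\gamma$. On each of the two sets above, $\hat\gamma_n-\gamma_n$ has a fixed sign. As $R$ is linear on each half-line,
$$\int R(\hat\gamma_n-\gamma_n)\to\int R(\hat\gamma-\gamma).\tag{12}$$

At each point, $\mu_n$ equals $\gamma_n$ or $\hat\gamma$. In both cases convexity gives $w(\hat\gamma_n)-w(\gamma_n)\le\lambda(w(\hat\gamma)-w(\mu_n))$. By lower semicontinuity, and then convexity again,
$$\limsup\int\big(w(\hat\gamma_n)-w(\gamma_n)\big)\le\int\lambda\big(w(\hat\gamma)-w(\mu)\big)\le\int\big(w(\hat\gamma)-w(\gamma)\big).\tag{13}$$

**Step 2: truncation.** Let $Z_n=\hat\gamma_n-\hat\gamma$, so that $Z_n\rightharpoonup0$ in $L^p$. For $\Lambda>0$ put
$$O=\{|\hat\gamma|\le\Lambda\},\qquad T_n^\pm=1_O\min(Z_n^\pm,\Lambda).$$
The inequalities of Hölder and Chebyshev give $\|Z_n-(T_n^+-T_n^-)\|_1\le C\Lambda^{1-p}$. Along a subsequence $T_n^\pm\overset*\rightharpoonup a^\pm$, and then $\|a^+-a^-\|_1\le C\Lambda^{1-p}$.

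With $a=\min(a^+,a^-)$ and $0/0=0$, set
$$\tilde Z_n=\frac a{a^+}T_n^+-\frac a{a^-}T_n^-.$$
Then $|\tilde Z_n|\le\Lambda$ and $\tilde Z_n\rightharpoonup0$. By (3), $\tilde Z_n=\nabla z_n$ with $z_n$ tame. Moreover $\|\tilde Z_n-(T_n^+-T_n^-)\|_1\to\|a^+-a^-\|_1$, so
$$\limsup\|\tilde Z_n-Z_n\|_1\le C\Lambda^{1-p}.\tag{14}$$

On $O$, the right derivative $\zeta=w'_+(\hat\gamma)$ is bounded. The convex function $h\mapsto w(\hat\gamma+h)-\zeta h$ is minimal at $0$, and $\tilde Z_n$ lies between $0$ and $Z_n$. Hence
$$\int_O\big(w(\hat\gamma+\tilde Z_n)-w(\hat\gamma+Z_n)\big)\le\int_O\zeta(\tilde Z_n-Z_n)\to0.$$
Off $O$ we have $\tilde Z_n=0$. By lower semicontinuity, the corresponding integral over $\Omega\setminus O$ has nonpositive upper limit. Combining these facts with (12)–(14) and taking $\Lambda$ large proves the lemma. ∎

*Proof of (S) for $\dim V=1$.* Fix $t$ and a state $(\hat y,\hat u)$ of finite energy. Pass to a subsequence with $y^n(t)\rightharpoonup y(t)$. Take $z_n$ from Lemma 5 with $u_n=u^n(t)$, and then $\hat y_n$ from Lemma 4. Insert $(\hat y_n,\hat u+z_n)$ in (9) at time $t$. Lemmas 3–5 give
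$$\mathcal I(t)\le\mathcal I(t,\hat y,\hat u)+\mathcal W(\hat u)-\mathcal W(u(t))+\mathcal D(u(t),\hat u)+\varepsilon.$$
Letting $\varepsilon\to0$ gives (S). ∎

## 8. Stability for several slip systems

Let $\dim V\ge2$. We use the fundamental theorem on Young measures [15]. A bounded sequence $Z_n$ in $L^p$ has a subsequence that generates a Young measure $\nu$. For every nonnegative Carathéodory function $f$,
$$\liminf\int f(x,Z_n)\ge\int\langle\nu_x,f(x,\cdot)\rangle.$$
The integrals converge to the right side if $f(x,Z_n)$ is equi-integrable. If the $Z_n$ are invariant, so is $x\mapsto\nu_x$.

For sequences bounded in $L^p$, define
$$[Z_n]=\sup_{\Lambda>0}\ \limsup_n\big\|\min(|Z_n|,\Lambda)\big\|_p.$$
This quantity satisfies the triangle inequality, does not increase along subsequences, and vanishes if $Z_n\to0$ in measure. It also satisfies
$$c\limsup\|Z_n\|_1\le[Z_n]\le\limsup\|Z_n\|_p.$$
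If $Z_n$ generates $\nu$, then $[Z_n]^p=\int\langle\nu_x,|\cdot|^p\rangle$.

### 8.1. Two lemmas

**Lemma 6.** *Let $v_n\rightharpoonup0$ in $\mathcal U$, let $E\subset\Omega$ be invariant, and let $\varepsilon>0$. Along a subsequence there is a tame $z_n$ with $[\nabla z_n-1_E\nabla v_n]\le\varepsilon$.*

*Proof.* We may assume that $\nabla v_n$ generates a Young measure $\nu$. It has barycentre zero and integrable $p$-th moment.

**The case $k=1$.** Let $T_\Lambda$ be the projection of $V$ onto its ball of radius $\Lambda$. By (3), the formula
$$\nabla z_n=1_E\big(T_\Lambda(\nabla v_n)-\langle\nu,T_\Lambda\rangle\big)$$
defines a tame sequence. By Jensen's inequality,
$$[\nabla z_n-1_E\nabla v_n]\le2\Big(\int\langle\nu_x,|T_\Lambda-\mathrm{id}|^p\rangle\Big)^{1/p}.$$
This tends to zero as $\Lambda\to\infty$.

**The case $k=d-1$.** Now $N$ is a line. Consider the points of $\partial\Omega$ where there is no tangent plane, or where the tangent plane contains the direction $N$. By Rademacher's theorem and the area formula, they project to a null subset of $M$.

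For a.e. $x'$, the line $x'+N$ therefore crosses $\partial\Omega$ transversally wherever it meets it. The crossings are isolated, hence finite in number. So the line meets $\overline\Omega$ in finitely many disjoint closed intervals, whose interiors form its intersection with $\Omega$.

Fix $\delta\in(0,1)$ and such an $x'$. Around the closed intervals choose disjoint open intervals $I^*$. Compactly inside their interiors choose open intervals $I$, in such a way that $|I^*|\le(1+\delta)|I|$. For all small balls $B$ centred at $x'$, the sets $B\times I$ are boxes and the sets $B\times I^*$ cover $\Omega\cap(B\times N)$.

By Vitali's covering theorem, finitely many disjoint such balls cover the projection of $\Omega$ up to measure $\delta$. We obtain finitely many boxes $Q_j=B_j\times I_j$ and pairwise disjoint sets $Q_j^*=B_j\times I_j^*\supset Q_j$. With $O=\bigcup Q_j$, they satisfy
$$|I_j^*|\le(1+\delta)|I_j|,\qquad\Omega\cap(B_j\times\partial I_j^*)=\emptyset,\qquad|\Omega\setminus O|\le C\delta.\tag{15}$$

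Fix $j$. On $Q_j$ we have $1_E=1_{E'}(x')$ and $v_n=f_n(x')$, where $f_n\rightharpoonup0$ in $W^{1,p}(B_j)$. We use two standard results.

- *Decomposition* [6, Lemma 1.2]. Along a subsequence there are $\bar f_n$, bounded in $W^{1,p}(B_j)$, such that $|\nabla\bar f_n|^p$ is equi-integrable and $|\{\nabla\bar f_n\ne\nabla f_n\}|\to0$.
- *Lipschitz truncation* [8, Proposition A.1]. For $f\in W^{1,p}(B_j)$ and $\Lambda>0$ there is $f^\Lambda$ with $\|\nabla f^\Lambda\|_\infty\le C\Lambda$ and $\|\nabla f-\nabla f^\Lambda\|_p^p\le C\int_{\{|\nabla f|>\Lambda\}}|\nabla f|^p$.

For large $\Lambda$, the norm $\|\nabla\bar f_n-\nabla\bar f_n^\Lambda\|_p$ is small uniformly in $n$. Since $\nabla\bar f_n\rightharpoonup0$, every weak limit of $\nabla\bar f_n^\Lambda$ is equally small. Subtract from $\bar f_n^\Lambda$ its mean and then, along a subsequence, its weak limit. This gives equi-Lipschitz functions $h_n$ that tend to zero uniformly, with $[\nabla h_n-\nabla f_n]$ as small as we wish.

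For $\phi\in C_c^\infty(B_j;[0,1])$ we have, on $B_j$,
$$[\nabla(\phi h_n)-1_{E'}\nabla f_n]\le[\nabla h_n-\nabla f_n]+\|\phi-1_{E'}\|_p\sup_n\|\nabla h_n\|_\infty.$$
A suitable choice of $\phi$ makes this as small as we wish too.

Do this for each $j$. Define $z_n=(\phi h_n)(x')$ on $\Omega\cap Q_j^*$ and $z_n=0$ elsewhere, and subtract the mean. By (15), $z_n$ is locally Lipschitz in $\Omega$, and the sequence is tame. We can arrange that
$$[1_O(\nabla z_n-1_E\nabla v_n)]\le\delta.$$
Since $\nabla z_n$ depends only on $x'$ in $\Omega\cap Q_j^*$, (15) also gives
$$[1_{\Omega\setminus O}\nabla z_n]\le\delta^{1/p}[1_O\nabla z_n]\le C\delta^{1/p}.$$
Finally, $[1_{\Omega\setminus O}\nabla v_n]^p=\int_{\Omega\setminus O}\langle\nu_x,|\cdot|^p\rangle$ tends to zero with $\delta$. Taking $\delta$ small proves the lemma. ∎

Define the relative hardening energy
$$b(A,Z)=w(A+Z)-w(A)-w'(A)Z.$$
It is positive for $Z\ne0$. Convexity and the growth bound in (H2) give $|w'(A)|\le C(1+|A|^{p-1})$.

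**Lemma 7.** *For each $\Lambda$ there is $L_\Lambda$ such that*
$$b(\tilde A,Z)\le\big(1+L_\Lambda|\tilde A-A|\big)\,b(A,Z)\qquad\text{for }|A|,|\tilde A|\le\Lambda\text{ and }Z\in V.$$

*Proof.* We have $\partial_Ab=w'(A+Z)-w'(A)-w''(A)Z$. The following bounds are uniform in $|A|\le\Lambda$. For $|Z|\ge K$, with $K$ large, coercivity and growth give $b\ge c|Z|^p$ and $|\partial_Ab|\le C|Z|^p$. For $|Z|\le K$, Taylor's formula gives $b\ge c|Z|^2$ and $|\partial_Ab|\le C|Z|^2$. The mean value theorem concludes the proof. ∎

### 8.2. The scheme creates no oscillations

**Proposition 8.** *For every $t$, $\nabla u^n(t)\to\nabla u(t)$ in $L^1$.*

*Proof.* Write $A_t=\nabla u(t)$ and $Z_t^n=\nabla u^n(t)-A_t$. We compare the discrete solution at time $t$ with a competitor that, on a set $E$, carries the oscillations present at an earlier time $s$.

**Step 1: comparison.** Fix $s\le t$. Take any subsequence along which $\mathcal I^n(t)$ converges to some $\mathcal I_\infty$ and $Z_s^n$, $Z_t^n$ generate Young measures $\nu^s$, $\nu^t$. We claim that for every invariant set $E$ and every state $(\hat y,u(t))$ of finite energy,
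$$\mathcal I_\infty+\int_E\langle\nu^t-\nu^s,w(A_t+\cdot)\rangle\le\mathcal I(t,\hat y,u(t))+\rho(s,t;\hat y).\tag{16}$$

Let $E^c=\Omega\setminus E$, $Z_n=1_EZ_s^n+1_{E^c}Z_t^n$ and $0<\varepsilon<1$. Two applications of Lemma 6 give, along a further subsequence, a tame $z_n$ with $[\nabla z_n-Z_n]\le\varepsilon$. We may assume that the pair $(\nabla z_n,Z_n)$ generates a Young measure. Put $\hat u_n=u(t)+z_n$, and let $\hat y_n$ be given by Lemma 4 for the state $(\hat y,u(t))$.

Apply (8), and then (9) with the competitor $(\hat y_n,\hat u_n)$. Since $\mathcal E(s,\hat y_n,\hat u_n)=\mathcal E(t,\hat y_n,\hat u_n)+\langle\ell(t)-\ell(s),\hat y_n\rangle$, we obtain
$$\begin{aligned}&\mathcal I^n(t)+\mathcal W(u^n(t))+\mathcal D(u^n(s),u^n(t))\\&\qquad\le\mathcal I(t,\hat y,u(t))+\mathcal W(\hat u_n)+\mathcal D(u^n(s),\hat u_n)+\rho(s,t;\hat y)+o(1).\end{aligned}\tag{17}$$

We first compare the dissipation terms. With $H=A_t-A_s$,
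$$\mathcal D(u^n(s),u^n(t))=\int_\Omega R(H+Z_t^n-Z_s^n).$$
Since $R$ is Lipschitz on $V$ and $\limsup\|\nabla z_n-Z_n\|_1\le C\varepsilon$,
$$\mathcal D(u^n(s),\hat u_n)\le\int_ER(H)+\int_{E^c}R(H+Z_t^n-Z_s^n)+C\varepsilon+o(1).$$
Weak lower semicontinuity on $E$ now gives
$$\liminf\big(\mathcal D(u^n(s),u^n(t))-\mathcal D(u^n(s),\hat u_n)\big)\ge-C\varepsilon.\tag{18}$$

For the hardening terms we have
$$\liminf\mathcal W(u^n(t))\ge\int_\Omega\langle\nu^t,w(A_t+\cdot)\rangle.\tag{19}$$
Since $z_n$ is tame, $w(A_t+\nabla z_n)$ is equi-integrable. The limit of its integral is therefore given by the Young measure. Integrate the inequality
$$|w(A+Z)-w(A+\tilde Z)|\le C(1+|A|+|Z|+|\tilde Z|)^{p-1}|Z-\tilde Z|$$
against the Young measure of $(\nabla z_n,Z_n)$, and use Hölder's inequality. This yields
$$\lim\mathcal W(\hat u_n)\le\int_E\langle\nu^s,w(A_t+\cdot)\rangle+\int_{E^c}\langle\nu^t,w(A_t+\cdot)\rangle+C\varepsilon.\tag{20}$$
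Here $C$ does not depend on $\varepsilon$, because $[\nabla z_n]\le[Z_n]+1$. Inserting (18)–(20) into (17) and letting $\varepsilon\to0$ proves (16).

**Step 2: localization.** Taking $s=t$ in (16) shows that $\limsup\mathcal I^n(t)\le J(t)$. By (10), $\mathcal I^n(t)\to\mathcal I(t)$ along the whole sequence.

Now take $\hat y=y(t)$ in (16), so that the elastic terms cancel. Both Young measures have barycentre zero, so we may replace $w(A_t+\cdot)$ by $b(A_t,\cdot)$. Let $E$ be the set where the integrand is positive; it is invariant. With $e_t=\langle\nu^t,b(A_t,\cdot)\rangle\ge0$, we obtain
$$\int_\Omega\big(e_t-\langle\nu^s,b(A_t,\cdot)\rangle\big)^+\le\rho(s,t;y(t)).\tag{21}$$

**Step 3: Gronwall's inequality at each point.** Fix $t>0$ and any subsequence along which $Z_t^n$ generates a Young measure $\nu^t$. Given a partition $0=s_0<\dots<s_l=t$, pass to a further subsequence so that each $Z_{s_i}^n$ generates a Young measure. This does not change $e_t$. Also $e_0=0$, because $u^n(0)=u_0$.

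For $\Lambda>0$ let
$$G=\Big\{x\in\Omega:\ |A_0|+\sum_i|A_{s_i}-A_{s_{i-1}}|\le\Lambda\Big\}.$$
The dissipation bound gives $|\Omega\setminus G|\le C/\Lambda$, with $C$ independent of the partition. By (21) and Lemma 7, there are $f_i\ge0$ with $\int_\Omega f_i\le|\rho_i|$ such that
$$e_{s_i}\le\big(1+L_\Lambda|A_{s_i}-A_{s_{i-1}}|\big)e_{s_{i-1}}+f_i\qquad\text{a.e. on }G.$$
Iterating gives $e_t\le\exp(\Lambda L_\Lambda)\sum_if_i$ on $G$. So for every $\sigma>0$,
$$|\{e_t>\sigma\}|\le\frac C\Lambda+\frac{\exp(\Lambda L_\Lambda)}\sigma\sum_i|\rho_i|.$$

Take the infimum over partitions using (11), and then let $\Lambda\to\infty$. We find $e_t=0$ a.e., that is, $\nu^t=\delta_0$. The subsequence was arbitrary, so $Z_t^n\to0$ in measure. Being bounded in $L^p$, it tends to zero in $L^1$. ∎

*Proof of (S) for $\dim V\ge2$.* By Proposition 8, $\mathcal D(u^n(t),\hat u)\to\mathcal D(u(t),\hat u)$ for every $\hat u$. Keep the competitor fixed in (9) at time $t$. Pass to the limit along a subsequence with $y^n(t)\rightharpoonup y(t)$, using Lemma 3 and the lower semicontinuity of $\mathcal W$. ∎

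## 9. Energy balance and convergence

Take a partition of $[0,t]$, and test (S) at time $s_{i-1}$ with $(y(s_i),u(s_i))$. This gives
$$\mathcal E(s_{i-1})+\int_{s_{i-1}}^{s_i}P\le\mathcal E(s_i)+\mathcal D(u(s_{i-1}),u(s_i))+\rho_i.$$
Sum over $i$ and use (11). Together with (8), we obtain
$$\begin{aligned}\limsup\big(\mathcal I^n(t)+\mathcal W(u^n(t))+\operatorname{Diss}(u^n;0,t)\big)&\le\mathcal E(0)+\int_0^tP\\&\le\mathcal I(t)+\mathcal W(u(t))+\operatorname{Diss}(u;0,t).\end{aligned}\tag{22}$$

By (S), $\mathcal I(t)=J(t)$. Hence, by (10) and lower semicontinuity, each of the last three terms in (22) is at most the lower limit of its discrete counterpart. So equality holds throughout (22), and the three terms converge separately. This proves (E) and the convergence of the energies and dissipations.

Finally, let $w$ be strictly convex. Since $\mathcal W(u^n(t))\to\mathcal W(u(t))$, every Young measure generated by a subsequence of $\nabla u^n(t)$ gives equality in Jensen's inequality. It is therefore a Dirac mass, and $\nabla u^n(t)\to\nabla u(t)$ in measure. By Scheffé's lemma, $w(\nabla u^n(t))$ converges in $L^1$. Coercivity then makes $|\nabla u^n(t)|^p$ equi-integrable, and Vitali's theorem gives convergence in $L^p$. This completes the proof of Theorem 2. ∎

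## References

1. J. M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, *Arch. Ration. Mech. Anal.* 63 (1977).
2. Y. Brenier, C. De Lellis, L. Székelyhidi, Weak-strong uniqueness for measure-valued solutions, *Comm. Math. Phys.* 305 (2011).
3. S. Conti, G. Dolzmann, On the theory of relaxation in nonlinear elasticity with constraints on the determinant, *Arch. Ration. Mech. Anal.* 217 (2015).
4. V. Crismale, G. Lazzaroni, G. Orlando, Cohesive fracture with irreversibility: quasistatic evolution for a model subject to fatigue, arXiv:1802.04098.
5. G. Dal Maso, G. Francfort, R. Toader, Quasistatic crack growth in nonlinear elasticity, *Arch. Ration. Mech. Anal.* 176 (2005).
6. I. Fonseca, S. Müller, P. Pedregal, Analysis of concentration and oscillation effects generated by gradients, *SIAM J. Math. Anal.* 29 (1998).
7. G. Francfort, A. Mielke, Existence results for a class of rate-independent material models with nonconvex elastic energies, *J. Reine Angew. Math.* 595 (2006).
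8. G. Friesecke, R. D. James, S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002).
9. M. Frost, M. Kružík, A. Moskovka, J. Valdman, Mathematical analysis and vectorized FEM implementation of logarithmic strain space framework for finite strains: a case study on elastoplasticity, arXiv:2611.09492.
10. M. Kružík, D. Melching, U. Stefanelli, Quasistatic evolution for dislocation-free finite plasticity, *ESAIM Control Optim. Calc. Var.* 26 (2020); arXiv:1912.10118.
11. A. Mainik, A. Mielke, Global existence for rate-independent gradient plasticity at finite strain, *J. Nonlinear Sci.* 19 (2009).
12. A. Mielke, Existence of minimizers in incremental elasto-plasticity with finite strains, *SIAM J. Math. Anal.* 36 (2004).
13. A. Mielke, T. Roubíček, *Rate-Independent Systems: Theory and Application*, Springer, 2015.
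14. A. Mielke, T. Roubíček, U. Stefanelli, Γ-limits and relaxations for rate-independent evolutionary problems, *Calc. Var. Partial Differential Equations* 31 (2008).
15. P. Pedregal, *Parametrized Measures and Variational Principles*, Birkhäuser, 1997.
16. F. Rindler, Energetic solutions to rate-independent large-strain elasto-plastic evolutions driven by discrete dislocation flow, *J. Eur. Math. Soc.* 27 (2025), 2795–2864.
17. U. Stefanelli, Existence for dislocation-free finite plasticity, *ESAIM Control Optim. Calc. Var.* 25 (2019), 21.
18. U. Stefanelli, A. Vikelis, Quasistatic nonassociative plasticity at finite strains, arXiv:2411.14316.
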